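\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs,bm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Uq}{\mathbf{U}_q}
\newcommand{\dU}{\dot{\mathbf{U}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Gl}{G^{\mathrm{low}}}
\newcommand{\Gu}{G^{\mathrm{up}}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
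\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\st}{{*}}

\begin{document}

\title{Quantum twist maps on double Bruhat cells and dual canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every symmetrizable Kac--Moody algebra and every pair of Weyl group elements, we construct a quantum Fomin--Zelevinsky twist map between quantum double Bruhat cells and prove that it is a bijection between their dual canonical bases. Kimura and Oya's theorem on quantum nilpotent subalgebras corresponds to the case where one of the two elements is trivial. The twist exchanges Lusztig's parametrization of the basis with the Peter--Weyl parametrization. It follows that the basis is unitriangular, with respect to a basis of pure tensors, for two opposite orders. We also obtain a twist automorphism of each quantum double Bruhat cell which permutes the basis.
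\end{abstract}

\maketitle

\section{Introduction}

Fix a symmetrizable Kac--Moody algebra $\mathfrak g$ with Weyl group $W$ and quantum group $\Uq$. To $u,w\in W$ one attaches an algebra $\cO_{u,w}$, the quantized coordinate ring of the double Bruhat cell $G^{u,w^{-1}}$. Lusztig's canonical basis of the modified algebra $\dU$ gives, by duality, restriction and localization, a basis $\bB_{u,w}$ of $\cO_{u,w}$. We call it the dual canonical basis. For $w=e$ the algebra $\cO_{u,e}$ is obtained from the quantum nilpotent subalgebra $\Uq^-(u)$ by localizing and adjoining a torus.

Fomin and Zelevinsky \cite{FZ} defined twist maps $G^{u,v}\to G^{u^{-1},v^{-1}}$. Lenagan and Yakimov \cite{LY} quantized the case of one Weyl group element, and Kimura and Oya \cite{KO1} proved that the resulting map $\Uq^-(u)\to\Uq^-(u^{-1})$ matches the dual canonical bases. They later proved the corresponding statement for twist automorphisms of quantum unipotent cells \cite{KO2}. Goodearl and Yakimov quantized the twist on all double Bruhat cells of finite type, and asked how it behaves with respect to dual canonical bases \cite[Introduction]{GY}.

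Here we treat all pairs $(u,w)$ and all symmetrizable $\mathfrak g$. We construct an anti-isomorphism $\zeta\colon\cO_{u,w}\to\cO_{u^{-1},w^{-1}}$ and prove that
\[
\zeta(\bB_{u,w})=\bB_{u^{-1},w^{-1}},
\]
with an explicit rule for the labels (Theorem \ref{t:main}). The map $\zeta$ extends the twist maps of both $\Uq^-(u)$ and $\Uq^-(w)$ (Corollary \ref{c:KO}). We deduce a unitriangularity property for two opposite orders (Corollary \ref{c:two}) and an extension of the twist automorphism of \cite{KO2} to double Bruhat cells (Corollary \ref{c:aut}). The classical limit is discussed in Section \ref{s:finite}.

The results of \cite{KO1,KO2} and Oya's quantum Chamber Ansatz \cite{Oya} are inputs to the proof. They give a twist on an algebra of pure tensors containing $\cO_{u,w}$. In general the elements of $\bB_{u,w}$ are not pure tensors, and the twist reverses the order in which their expansions are triangular. The main work is therefore to characterize $\bB_{u,w}$ twice: from lowest terms, using tensor products of highest and lowest weight modules, and from highest terms, using the Peter--Weyl crystal lattice. The twist carries one characterization to the other.

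The closest related work is as follows.
\begin{itemize}
\item Qin \cite{Qin2} constructed common triangular bases for the cluster algebras of double Bruhat cells and double Bott--Samelson cells. Twist automorphisms of cluster algebras are studied in \cite{Qin1,KQW}. Fei and Liu \cite{FL} recently identified the common triangular basis of $\cO_q(G)$, for $G$ semisimple, with Kashiwara's basis. This suggests a cluster-theoretic route to our theorem in finite type. We know of no such identification for general double Bruhat cells of infinite type, and we do not use cluster algebras.
\item The idea of determining a basis by triangularity of left and right multiplication with suitable elements is Qin's \cite{Qin1}; see also \cite{FL}. Our products $pE^-_\mu$ are modelled on the duals of Wang's PBW elements of $\dU$ \cite{Wang}. Demazure modules inside tensor products are used in a related way by Fang and He \cite{FH}.
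\item The map of \cite{GY} is, like ours, assembled from the twists of two quantum nilpotent subalgebras. The conventions differ, and we do not compare the normalizing scalars.
\end{itemize}

\section{Preliminaries}

\subsection{Quantized universal enveloping algebras}

We use the conventions of \cite[Section 2]{KO1}. The weight lattice $P$ contains fundamental weights $\varpi_i$ $(i\in I)$, with sum $\rho$. The invariant form is rational and $(\alpha_i,\alpha_i)\in2\ZZ_{>0}$, so $(P,Q)\subset\ZZ$ for the root lattice $Q$. Put $|\nu|^2=(\nu,\nu)$. We write $\nu\le\nu'$ if $\nu'-\nu\in\sum_i\ZZ_{\ge0}\alpha_i$, and $\nu\gg0$ if all $\langle h_i,\nu\rangle$ are sufficiently large.

Let $\cA=\ZZ[q^{\pm1}]$, and let $\cA_0\subset\QQ(q)$ be the local ring at $q=0$. Scalars are extended to $\KK=\QQ(q^r\mid r\in\QQ)$. We write $x\simeq y$ if $x=q^ry$ for some $r\in\QQ$. If $xy=q^cyx$, we put $x\odot y=q^{-c/2}xy$.

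The coproduct is $\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i$, $\Delta(f_i)=f_i\otimes1+t_i\otimes f_i$. The anti-involution $\st$ fixes $e_i,f_i$ and inverts $q^h$. The anti-involution $\varphi$ exchanges $e_i,f_i$ and fixes $q^h$. Put $x^\vee=\varphi(\st x)$. The bar involution fixes $e_i,f_i$ and inverts $q$ and $q^h$.

Let $(\,,)_L$ be Lusztig's form on $\Uq^-$, and define $\sigma$ by $(\sigma x,y)_L=\overline{(x,\overline y)_L}$. Since $\sigma(xy)=q^{(\wt x,\wt y)}\sigma(y)\sigma(x)$, the formula
\[
x^\dagger=q^{-|\wt x|^2/2}\sigma(x)
\]
defines an antilinear anti-involution. The operation $\odot$ preserves $\dagger$-invariance. We shall often use that two $\dagger$-invariant elements related by $\simeq$ are equal.

\subsection{Global bases and Demazure crystals}

Let $\Gl(b)$ and $\Gu(b)$, $b\in\sB(\infty)$, be the canonical basis of $\Uq^-$ and its dual. Both are permuted by $\st$. The elements $g(b)=q^{-|\wt b|^2/4}\Gu(b)$ are $\dagger$-invariant.

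For $\lambda\in P_+$, the simple module $V(\lambda)$ has a symmetric form with $(v_\lambda,v_\lambda)=1$ and $(xn,n')=(n,\varphi(x)n')$. Its twist by $\vee$ is $V(-\lambda)$, with lowest weight vector $v_{-\lambda}$. We identify the crystal of $V(\lambda)$, as a set, with $\sB(\lambda)=\{b\mid\Gl(b)v_\lambda\ne0\}$; the symbol $\wt b$ always denotes the weight in $\sB(\infty)$. The vectors $\Gl_\lambda(b)=\Gl(b)v_\lambda$ span the crystal lattice $\sL(\lambda)$ over $\cA_0$, and their dual basis is $\{\Gu_\lambda(b)\}$. The extremal vector $v_{w\lambda}$ equals $\Gl_\lambda(b_{w\lambda})=\Gu_\lambda(b_{w\lambda})$ for an element $b_{w\lambda}$.

For $n,n'\in V(\lambda)$ define $D_{n,n'}\in\Uq^-$ by $(D_{n,n'},x)_L=(n,xn')$, and write $D_{w\lambda,w'\lambda}$ when both vectors are extremal. Thus $D_{\Gu_\lambda(b),v_\lambda}=\Gu(b)$. For a reduced word $(i_1,\dots,i_\ell)$ of $w$, let $\mathbf U_w^-$ be the span of the monomials $f_{i_1}^{a_1}\cdots f_{i_\ell}^{a_\ell}$.

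\begin{prop}[{\cite{Kas1,Kas2,Kas3}}]\label{p:crystal}
Let $\mu,\nu\in P_+$.
\begin{enumerate}
\item There is an isomorphism $V(\mu)\otimes V(\nu)\cong\bigoplus_jV(\nu_j)$, with $\nu_j\le\mu+\nu$ and $v_\mu\otimes v_\nu\mapsto v_{\mu+\nu}$, which matches the crystal lattices and the crystal bases. We call $\sB(\mu+\nu)\subset\sB(\mu)\otimes\sB(\nu)$ the Cartan component.
\item $\Gu_\nu(b)\in q^{(|\nu|^2-|\nu+\wt b|^2)/2}\bigl(\Gl_\nu(b)+q\sL(\nu)\bigr)$.
\item The space $\mathbf U_w^-$ is independent of the reduced word and is spanned by the $\Gl(b)$ with $b$ in a subset $\sB_w(\infty)$. The space $\mathbf U_w^-v_\nu=\Uq^+v_{w\nu}$ is finite dimensional. The set $\sB_w(\nu)=\sB_w(\infty)\cap\sB(\nu)$, together with $0$, is stable under all $\tilde e_i$. If $w=s_iw'>w'$, then $\sB_w(\nu)=\bigcup_k\tilde f_i^k\sB_{w'}(\nu)\setminus\{0\}$.
\end{enumerate}
\end{prop}

The next lemma is familiar from standard monomial theory.

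\begin{lem}\label{l:cartan}
Let $b\in\sB(\nu)$.
\begin{enumerate}
\item If $b\in\sB_w(\nu)$, then $b_{w\mu}\otimes b\in\sB_w(\mu+\nu)$ for all $\mu\in P_+$.
\item If $b_{w\rho}\otimes b$ is in the Cartan component, then $b\in\sB_w(\nu)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\ell(w)$. For $w=e$, (1) is clear. For (2), note that every $\tilde f_i$ acts on the first factor of $b_\rho\otimes b_\nu$. So this is the only element of the Cartan component whose first factor is $b_\rho$.

Let $w=s_iw'>w'$. In (1), write $b=\tilde f_i^kb'$ with $b'\in\sB_{w'}(\nu)$ and $\tilde e_ib'=0$. The tensor product rule gives $b_{w\mu}\otimes b=\tilde f_i^{k+\langle h_i,w'\mu\rangle}(b_{w'\mu}\otimes b')$. In (2), the top of the $i$-string through $b_{w\rho}\otimes b$ has the form $b_{w'\rho}\otimes\tilde e_i^kb$. In both cases the induction hypothesis applies.
\end{proof}

\subsection{Quantum unipotent cells}

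The orthogonal complement of $\mathbf U_w^-$ is a two-sided ideal of $\Uq^-$. The quotient $A_w^{\circ}$ has basis $\{g(b)\mid b\in\sB_w(\infty)\}$. For $\lambda\in P_+$ put $D_\lambda=D^w_\lambda=g(b_{w\lambda})\simeq D_{w\lambda,\lambda}$. Put $N_w=\st\Uq^-(w)$, where $\Uq^-(w)$ is the quantum nilpotent subalgebra of \cite{KO1}.

\begin{prop}[{\cite[Section 6]{Kim}, \cite[Sections 3--6]{KO2}}]\label{p:cell}
\leavevmode
\begin{enumerate}
\item In the domain $A_w^\circ$ we have $D_\lambda x=q^{(\lambda+w\lambda,\wt x)}xD_\lambda$ and $D_\lambda\odot D_\mu=D_{\lambda+\mu}$. The map $x\mapsto D_\lambda\odot x$ sends basis elements to basis elements. Let $A_w$ be the localization at all $D_\lambda$, and extend the definition of $D_\lambda$ to $\lambda\in P$ by the rule above. The elements $D_\lambda\odot g(b)$ form a basis $\bB_w$ of $A_w$.
\item The algebra $N_w$ contains every $D_{w\lambda,\lambda}$ and is spanned by the $\Gu(b)$ it contains. Each of these is of the form $D_{v_{w\lambda},\Gu_\lambda(b')}$. The map $N_w\to A_w^\circ$ is injective, sends basis elements to basis elements, and becomes an isomorphism after localization.
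\item There is an algebra automorphism $\eta_w$ of $A_w$ which permutes $\bB_w$ and satisfies
\[
\eta_w(D_{n,v_\lambda})=q^{-(\lambda,\wt n-\lambda)}D_{w\lambda,\lambda}^{-1}D_{v_{w\lambda},n}
\]
for weight vectors $n\in V(\lambda)$. It negates weights, and $\eta_w(D_\lambda)=D_{-\lambda}$.
\end{enumerate}
\end{prop}

Let $\Theta_{w^{-1}}\colon\Uq^-(w)\to\Uq^-(w^{-1})$ be the quantum twist map of \cite{LY,KO1}, and put $\theta_w=\st\circ\Theta_{w^{-1}}\circ\st$. For a reduced word $\bm i=(i_1,\dots,i_\ell)$ of $w$, put $w_j=s_{i_1}\cdots s_{i_j}$.

\begin{prop}[{\cite[Theorem 3.8, Proposition 3.16, Theorem 3.22]{KO1}}]\label{p:KO}
The map $\theta_w\colon N_w\to N_{w^{-1}}$ is an anti-isomorphism with inverse $\theta_{w^{-1}}$. It sends weight $\alpha$ to $-w^{-1}\alpha$ and matches the dual canonical bases. Moreover $\theta_w(D_{w\lambda,w_j\lambda})=D_{w^{-1}w_j\lambda,\lambda}$ for $0\le j\le\ell$.
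\end{prop}

In particular $\theta_w(D_\lambda)=D_\lambda$. So $\theta_w$ extends to an anti-isomorphism $A_w\to A_{w^{-1}}$ taking $\bB_w$ onto $\bB_{w^{-1}}$.

Consider the quantum torus with generators $z_1,\dots,z_\ell$ and relations $z_jz_k=q^{(\alpha_{i_j},\alpha_{i_k})}z_kz_j$ for $j<k$. For $\gamma\in P$, let $z^\gamma_{[a,b]}=\prod_{a\le k\le b}z_k^{\langle w_kh_{i_k},\gamma\rangle}$.

\begin{prop}[{\cite{Oya}}]\label{p:chamber}
The Feigin map
\[
\Phi_{\bm i}(x)=\sum_{a_1,\dots,a_\ell}\Bigl(\prod_kq_{i_k}^{a_k(a_k-1)/2}\Bigr)\bigl(x,f_{i_1}^{(a_1)}\cdots f_{i_\ell}^{(a_\ell)}\bigr)_L\,z_1^{a_1}\cdots z_\ell^{a_\ell}
\]
extends to an algebra embedding of $A_w$ in this torus, and
\[
\Phi_{\bm i}(D_\lambda)\simeq z^{w\lambda}_{[1,\ell]},\qquad
\Phi_{\bm i}\eta_w^{-1}(D_{w_j\varpi_i,\varpi_i})\simeq z^{-w_j\varpi_i}_{[1,j]}\quad(0\le j\le\ell,\ i\in I).
\]
\end{prop}

The last formula is stated in \cite{Oya} for $i=i_j$. The general case follows, since neither side changes from $j-1$ to $j$ when $i_j\ne i$.

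\subsection{Modified quantized enveloping algebras}

Let $\sP=\sB(\infty)\times P\times\sB(\infty)$. A triple $p=(b_1,\nu,b_2)$ has \emph{degree} $\nu(p)=\nu$ and \emph{biweight} $(\kappa,\xi)=(\nu+\wt b_1,\nu+\wt b_2)$. Write $p'<p$ if the biweights agree and $\nu(p')<\nu(p)$. For each $p$ there are only finitely many such $p'$. The bar-invariant elements
\[
m_p=\Gl(b_1)\,1_\nu\,\varphi(\Gl(b_2))\in1_\kappa\dU1_\xi
\]
form a basis of $\dU$. Given $\lambda,\mu\in P_+$ with $\lambda-\mu=\xi$, put $\sv_p=\Gl(b_1)v_\lambda\otimes\varphi(\Gl(b_2))v_{-\mu}$. The nonzero $\sv_p$ form a basis of $V(\lambda)\otimes V(-\mu)$.

\begin{prop}[{\cite[Chapters 23--25]{Lus}, \cite[Sections 2--4]{Kas4}}]\label{p:dotU}
The canonical basis $\{G_p\}_{p\in\sP}$ of $\dU$ has the following properties.
\begin{enumerate}
\item $\overline{G_p}=G_p\in m_p+\sum_{p'<p}\cA m_{p'}$.
\item $G_p(v_\lambda\otimes v_{-\mu})$ is zero if $\sv_p=0$, and lies in $\sv_p+\sum_{p'<p}q\ZZ[q]\sv_{p'}$ otherwise.
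\item The basis is permuted by $\st$, where $\st1_\nu=1_{-\nu}$.
\end{enumerate}
Moreover, every weight vector of an integrable module is the image of some $v_\lambda\otimes v_{-\mu}$ under a module homomorphism.
\end{prop}

Let $\cF_{\kappa,\xi}$ be the full dual of $1_\kappa\dU1_\xi$. The coproduct makes $\cF=\bigoplus\cF_{\kappa,\xi}$ an algebra, in which matrix coefficients multiply by tensor product. Let $m_p^*,G_p^*\in\cF$ be the coordinate functionals of the two bases.

Call $p=(b_1,\nu,b_2)$ \emph{dominant} if $\nu\in P_+$ and $b_1,b_2\in\sB(\nu)$. In this case put $c_p(x)=(\Gu_\nu(b_1),x\Gu_\nu(b_2))$. The $\cA_0$-span $\sL$ of the $c_p$ is the crystal lattice of Kashiwara's quantized coordinate ring $A_q(\mathfrak g)$. The upper global basis of this ring is dual to a part of the canonical basis of $\dU$. We need this fact in the following form.

\begin{prop}[{\cite[Section 7]{Kas2}, \cite{Kas4}; see \cite[Section 8]{KKKO}}]\label{p:PW}
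For each dominant $p$, some element $F_p$ of $\{G^*_{p'}\mid p'\in\sP\}$ lies in $c_p+q\sL$.
\end{prop}

\begin{lem}\label{l:PW}
\leavevmode
\begin{enumerate}
\item For dominant $p$, we have $F_p\in c_p+\sum_{p'<p}q\cA_0c_{p'}$ and $F_p\in m_p^*+\sum_{p'<p}\cA m_{p'}^*$.
\item Fix $b_1,b_2$. If $\nu\gg0$ and $p=(b_1,\nu,b_2)$, then $m_p^*=F_p=G_p^*$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $f\in\cF$ balanced if every $f(m_p)$ is a bar-invariant element of $\cA$. All $m_p^*$ and $G_p^*$ are balanced. Clearly $c_p\in m_p^*+\sum_{p'<p}\QQ(q)m^*_{p'}$. Suppose that a finite sum $f=\sum a_pc_p$ is balanced and that $p$ is maximal with $a_p\ne0$. Then $a_p=f(m_p)$ is bar-invariant and lies in $\cA$, so it is not in $q\cA_0$. This proves (1). It also shows that $0$ is the only balanced element of $q\sL$.

For (2), the triples $p'\le p$ have the form $(b_1',\nu-\gamma,b_2')$, where $(b_1',\gamma,b_2')$ runs over a finite set independent of $\nu$. They are dominant for $\nu\gg0$. Let $p''<p'\le p$, with degrees $\nu''$ and $\nu'$. The value $c_{p'}(m_{p''})$ is the pairing of the two vectors
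\[
\varphi(\Gl(b_k''))\Gu_{\nu'}(b_k')=\sum_b\bigl(\Gu(b_k'),\Gl(b_k'')\Gl(b)\bigr)_L\,\Gu_{\nu'}(b)\qquad(k=1,2).
\]
The coefficients here do not depend on $\nu$. By Proposition \ref{p:crystal}(2), the pairings of the $\Gu_{\nu'}(b)$ lie in $q^{(|\nu'|^2-|\nu''|^2)/2}\cA_0$, and this exponent tends to $+\infty$. Thus the matrix $(c_{p'}(m_{p''}))$ is congruent to the identity modulo $q\cA_0$ for $\nu\gg0$. Hence $m_p^*-F_p$ is a balanced element of $q\sL$, and vanishes. Finally $G^*_{p'}\in m^*_{p'}+(\text{terms}>p')$ for all $p'$, which forces $F_p=G_p^*$.
\end{proof}

\section{Quantum double Bruhat cells}

Fix $u,w\in W$. Let $\sP_{u,w}=\sB_u(\infty)\times P\times\sB_w(\infty)$, and let $\dU_{u,w}$ be the span of the $m_p$ with $p\in\sP_{u,w}$.

\subsection{Quantum double Bruhat cells and pure tensors}

Let $a,b\in\Uq^-$ have weights $\alpha,\beta$; primed letters are used in the same way. Define $[a,\nu,b]\in\cF_{\nu+\alpha,\nu+\beta}$ by
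\[
[a,\nu,b](x1_{\nu'}\varphi(y))=\delta_{\nu,\nu'}(a,x)_L(b,y)_L\qquad(x,y\in\Uq^-).
\]
Write $x\mapsto\sum x_{(1)}\otimes x_{(2)}$ for the map adjoint to multiplication in $\Uq^-$. Let $t_\gamma$ be the monomial in the $t_i$ that acts on weight $\nu$ by $q^{(\gamma,\nu)}$. Then
\[
\Delta(x)=\sum x_{(1)}t_{-\wt x_{(2)}}\otimes x_{(2)},\qquad
\Delta(\varphi(y))=\sum\varphi(y_{(1)})\otimes\varphi(y_{(2)})t_{\wt y_{(1)}}.
\]
Consequently
\begin{equation}\label{e:square}
[a,\nu,b][a',\nu',b']=q^{-(\nu,\alpha')+(\beta,\nu'+\beta')}[aa',\nu+\nu',bb'].
\end{equation}
This formula applies termwise to arbitrary elements of $\cF$. It shows that the functionals vanishing on $\dU_{u,w}$ form an ideal. In terms of $\langle a,\nu,b\rangle=q^{((\nu,\beta-\alpha)+|\beta|^2)/2}[a,\nu,b]$ it takes the symmetric form
\begin{equation}\label{e:angle}
\langle a,\nu,b\rangle\langle a',\nu',b'\rangle=q^{((\nu',\alpha+\beta)-(\nu,\alpha'+\beta'))/2}\langle aa',\nu+\nu',bb'\rangle.
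\end{equation}

\begin{defn}
Let $\cT_{u,w}$ be the space $A_u\otimes\KK[P]\otimes A_w$, with pure tensors written $\langle a,\nu,b\rangle$ and with product \eqref{e:angle}. It is graded by the degree $\nu$ and by the biweight $(\nu+\alpha,\nu+\beta)$. It has the antilinear anti-involution $\langle a,\nu,b\rangle^\dagger=\langle a^\dagger,\nu,b^\dagger\rangle$ and the basis
\[
\bP_{u,w}=\{\langle a,\nu,b\rangle\mid a\in\bB_u,\ \nu\in P,\ b\in\bB_w\}.
\]
We order this basis by the same rule as $\sP$. An element has \emph{lowest term} $p$ if it lies in $p+\sum_{p'>p}\KK p'$. It has \emph{highest term} $p$ if it lies in $p+\sum_{p'<p}\KK p'$.
\end{defn}

For $f\in\cF_{\kappa,\xi}$ put $\widehat f=q^{(|\xi|^2-|\kappa|^2)/4}f$, and let $\widetilde f$ be the restriction of $\widehat f$ to $\dU_{u,w}$. Then $\widehat{m_p^*}=\langle g(b_1),\nu,g(b_2)\rangle$. Restrictions which are finite combinations of the $m_p^*$ form the subalgebra $A_u^\circ\otimes\KK[P]\otimes A_w^\circ$ of $\cT_{u,w}$. We identify $p\in\sP_{u,w}$ with $\widetilde{m_p^*}\in\bP_{u,w}$.

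For $\lambda,\mu\in P$ put
\[
K_\lambda=\langle1,\lambda,1\rangle,\quad X_\lambda=\langle D_\lambda,\lambda,1\rangle,\quad Y_\lambda=\langle1,\lambda,D_\lambda\rangle,\quad H_\lambda=\langle D_\lambda,\lambda,D_\lambda\rangle,\quad Z_{\lambda,\mu}=X_\lambda\odot Y_\mu.
\]
The quantum minors are the functionals $\Delta_{y\lambda,y'\lambda}(x)=(v_{y\lambda},xv_{y'\lambda})$, for $\lambda\in P_+$ and $y,y'\in W$. For dominant $\lambda$ we have $X_\lambda=\widetilde\Delta_{u\lambda,\lambda}$ and $Y_\lambda=\widetilde\Delta_{\lambda,w\lambda}$. If $f\in\cT_{u,w}$ has biweight $(\kappa,\xi)$, then \eqref{e:angle} and Proposition \ref{p:cell}(1) give
\begin{gather}
X_\lambda f=q^{(u\lambda,\kappa)-(\lambda,\xi)}fX_\lambda,\qquad Y_\lambda f=q^{(w\lambda,\xi)-(\lambda,\kappa)}fY_\lambda,\label{e:normal}\\
Z_{\lambda,\mu}\odot\langle a,\nu,b\rangle=\langle D_\lambda\odot a,\ \nu+\lambda+\mu,\ D_\mu\odot b\rangle.\label{e:frozen}
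\end{gather}
Thus the maps $Z_{\lambda,\mu}\odot{}$ define a linear action of $P\times P$. This action commutes with $\dagger$ and permutes $\bP_{u,w}$, preserving the order. It also commutes with left and right multiplication by elements of biweight $(0,0)$.

\begin{defn}
Let $\cO^\circ_{u,w}$ be the algebra of restrictions to $\dU_{u,w}$ of the matrix coefficients in $\cF$ of integrable modules. The \emph{quantum double Bruhat cell} $\cO_{u,w}$ is its localization at the minors $X_\lambda,Y_\lambda$ $(\lambda\in P_+)$.
\end{defn}

For $\sv_p\ne0$, let $s_p^{\lambda,\mu}(x)$ be the coefficient of $\sv_p$ in $x(v_\lambda\otimes v_{-\mu})$.

\begin{prop}\label{p:basis}
The elements $G_p$ with $p\in\sP_{u,w}$ span $\dU_{u,w}$. The restrictions $B_p=\widetilde{G_p^*}$ $(p\in\sP_{u,w})$ lie in $\cT_{u,w}$ and form a basis of $\cO^\circ_{u,w}$. Each $B_p$ is $\dagger$-invariant with lowest term $p$. If $\sv_p\ne0$, then
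\begin{equation}\label{e:std}
\widetilde s_p^{\,\lambda,\mu}\in B_p+\sum_{p'>p}q\ZZ[q]B_{p'},\qquad
B_p\in\widetilde s_p^{\,\lambda,\mu}+\sum_{p'>p}q\ZZ[q]\widetilde s_{p'}^{\,\lambda,\mu},
\end{equation}
where the sums run over the finite set of $p'\in\sP_{u,w}$ with $\sv_{p'}\ne0$.
\end{prop}
\begin{proof}
By Proposition \ref{p:crystal}(3), the space $\varphi(\mathbf U_w^-)v_{-\mu}$ is finite dimensional and $\Uq^-$-stable. Also $\Delta(\mathbf U_u^-)\subset\mathbf U_u^-\Uq^0\otimes\Uq^-$. Hence $\dU_{u,w}$ maps $v_\lambda\otimes v_{-\mu}$ into the finite dimensional space $\mathbf U_u^-v_\lambda\otimes\varphi(\mathbf U_w^-)v_{-\mu}$, which is spanned by the $\sv_{p'}$ with $p'\in\sP_{u,w}$.

We show by induction that $G_p\in\dU_{u,w}$ for $p\in\sP_{u,w}$. Write $m_p=G_p+\sum_{p'<p}a_{p'}G_{p'}$, with bar-invariant $a_{p'}\in\cA$. By induction, $y=G_p+\sum_{p'\notin\sP_{u,w}}a_{p'}G_{p'}$ lies in $\dU_{u,w}$. Suppose this last sum is nonzero. Let $q^{-d}$ be the smallest power occurring in its coefficients, say in $a_{p'}$. Then $d\ge0$. For $\lambda,\mu\gg0$, the coefficient of $\sv_{p'}$ in $y(v_\lambda\otimes v_{-\mu})$ lies in $a_{p'}+q^{1-d}\ZZ[q]$, so it is nonzero. This contradicts the first paragraph. The spanning statement follows by unitriangularity.

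Dualizing Proposition \ref{p:dotU}(2) gives the first formula in \eqref{e:std}, and inverting it gives the second. So $B_p\in\cO^\circ_{u,w}$. Conversely, a matrix coefficient factors through some $V(\lambda)\otimes V(-\mu)$, so it vanishes on all but finitely many $G_p$ with $p\in\sP_{u,w}$. Thus the $B_p$ form a basis.

The functional $s_p^{\lambda,\mu}$ vanishes on $m_{(b_1',\nu',b_2')}$ unless $\varphi(\Gl(b_2'))v_{-\mu}\ne0$. In a fixed biweight this leaves finitely many elements of $\sP_{u,w}$. Hence $B_p\in\cT_{u,w}$. The remaining assertions follow from Proposition \ref{p:dotU}(1).
\end{proof}

By \eqref{e:normal}, we may therefore regard $\cO_{u,w}$ as a subalgebra of $\cT_{u,w}$.

\subsection{Dual canonical bases and lowest terms}

We shall use the following form of the Kazhdan--Lusztig uniqueness argument. It needs no finiteness assumption on the order.

\begin{lem}\label{l:unique}
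Let $\mathbf J\subset\mathbf J'\subset\bP_{u,w}$. Let $(R_p)_{p\in\mathbf J}$ and $(R'_p)_{p\in\mathbf J'}$ be $\dagger$-invariant elements of $\cT_{u,w}$ with lowest term $p$. Suppose that for each $p\in\mathbf J$ the sets
\[
R_p+\sum_{p<p'\in\mathbf J}q\ZZ[q]R_{p'}\quad\text{and}\quad R'_p+\sum_{p<p'\in\mathbf J'}q\ZZ[q]R'_{p'}
\]
meet. Then $R_p=R'_p$ for all $p\in\mathbf J$. The same holds for highest terms, with the order reversed.
\end{lem}
\begin{proof}
Let $M_N(p)$ be the span of the $p'>p$ with $\hgt(\nu(p')-\nu(p))>N$. We prove by induction on $N$ that $R_p-R'_p\in M_N(p)$ for all $p\in\mathbf J$. This is clear for $N=0$.

Assume it for $N-1$. Then $R_{p'}\equiv R'_{p'}$ modulo $M_N(p)$ whenever $p<p'\in\mathbf J$. The hypothesis gives $R_p-R_p'\equiv\sum a_{p'}R'_{p'}$, where $a_{p'}\in q\ZZ[q]$ and the sum is over $p'>p$ outside $M_N(p)$. These $R'_{p'}$ are linearly independent modulo the $\dagger$-stable space $M_N(p)$. Hence each $a_{p'}$ is bar-invariant, and so is zero.
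\end{proof}

For $\mu\in P_+$, let $\Delta_{-\mu,-\mu}(x)$ be the coefficient of $v_{-\mu}$ in $xv_{-\mu}$. Put
\[
M^-_\mu=\widetilde\Delta_{-\mu,-\mu},\qquad E^-_\mu=K_\mu M^-_\mu.
\]
The element $M_\mu^-$ is $\dagger$-invariant with lowest term $K_{-\mu}$. So $E^-_\mu$ has biweight $(0,0)$ and lowest term $1$. For $p=(b_1,\nu,b_2)$ we write $p+\mu=(b_1,\nu+\mu,b_2)$.

\begin{prop}\label{p:low}
For $p\in\sP_{u,w}$ and $\mu\gg0$,
\begin{equation}\label{e:low}
pE^-_\mu\in B_p+\sum_{p'>p}q\ZZ[q]B_{p'}.
\end{equation}
\end{prop}
\begin{proof}
Let $p'=(b_1',\nu',b_2')$ have biweight $(\kappa,\xi)$. We claim that
\[
s^{\lambda',\mu'}_{p'}\Delta_{-\mu,-\mu}=q^{(\mu,\nu'-\xi)}s^{\lambda',\mu'+\mu}_{p'-\mu}.
\]
Indeed, $s^{\lambda',\mu'}_{p'}$ is the product of a matrix coefficient of $V(\lambda')$ and one of $V(-\mu')$. The vector $v_{-\mu'}\otimes v_{-\mu}$ generates $V(-\mu'-\mu)$. For $y\in\Uq^-$, the component of $\varphi(y)(v_{-\mu'}\otimes v_{-\mu})$ in $V(-\mu')\otimes v_{-\mu}$ is $q^{-(\mu,\wt y)}\varphi(y)v_{-\mu'}\otimes v_{-\mu}$. The claim follows because $\wt b_2'=\xi-\nu'$.

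By Lemma \ref{l:PW}(2), $pK_\mu\simeq B_{p+\mu}$ for $\mu\gg0$. Expand $B_{p+\mu}$ by the second formula in \eqref{e:std}, multiply on the right by $M_\mu^-$, and apply the claim and the first formula in \eqref{e:std}. The exponent $(\mu,\nu'-\xi)$ is an integer which does not decrease as $\nu'$ increases. Hence \eqref{e:low} holds up to an overall power of $q$. Comparing lowest terms shows that this power is $1$.
\end{proof}

\begin{cor}
If $p\in\sP_{u,w}$ and $Z=Z_{\lambda,\lambda'}$ with $\lambda,\lambda'\in P_+$, then $Z\odot B_p=B_{Z\odot p}$.
\end{cor}
\begin{proof}
We have $Z\odot p\in\sP_{u,w}$ by \eqref{e:frozen}. Apply Lemma \ref{l:unique} to $R_{Z\odot p}=Z\odot B_p$ and $R'_p=B_p$. By Proposition \ref{p:low}, the two sets both contain $Z\odot(pE^-_\mu)=(Z\odot p)E^-_\mu$ for $\mu\gg0$.
\end{proof}

\begin{defn}
For $p\in\bP_{u,w}$, choose $Z=Z_{\lambda,\lambda'}$ with $Z\odot p\in\sP_{u,w}$ and put $B_p=Z^{-1}\odot B_{Z\odot p}$. By the corollary, this does not depend on $Z$. The set $\bB_{u,w}=\{B_p\mid p\in\bP_{u,w}\}$ is a basis of $\cO_{u,w}$, called the \emph{dual canonical basis}.
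\end{defn}

Formula \eqref{e:low} now holds for every $p\in\bP_{u,w}$ and $\mu\gg0$.

\subsection{Dual canonical bases and highest terms}

By Propositions \ref{p:PW} and \ref{p:basis}, the nonzero restrictions $\widetilde F_p$ are distinct elements of $\bB_{u,w}$. Put
\[
\bC_{u,w}=\{Z_{\lambda,\lambda'}\odot\widetilde F_p\mid\lambda,\lambda'\in P,\ p\text{ dominant},\ \widetilde F_p\ne0\}\subset\bB_{u,w}.
\]
If $p\in\sP_{u,w}$ is dominant, then $\widetilde F_p$ has highest term $p$. However, $\widetilde F_p$ can be nonzero for $p\notin\sP_{u,w}$. The next lemma deals with such $p$.

\begin{lem}\label{l:descent}
Let $p=(b_1,\nu,b_2)$ be dominant with $\widetilde F_p\ne0$. Let $Z$ be $X_\lambda$ or $Y_\lambda$, with $\lambda\in P_+$. Then $Z\odot\widetilde F_p=\widetilde F_{p'}$ for a dominant $p'$ with $\nu(p')\le\nu+\lambda$. Moreover:
\begin{enumerate}
\item if $p\in\sP_{u,w}$, then $p'=Z\odot p$;
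\item if $Z=X_\rho$ and $b_1\notin\sB_u(\infty)$, or if $Z=Y_\rho$ and $b_2\notin\sB_w(\infty)$, then $\nu(p')<\nu+\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $Z=X_\lambda$, and let $c$ be the exponent in \eqref{e:normal} for the biweight of $p$. By Proposition \ref{p:crystal}(1) and Lemma \ref{l:PW}(1), we have in $\cF$ a finite sum
\begin{equation}\label{e:lift}
q^{-c/2}\widehat\Delta_{u\lambda,\lambda}\widehat F_p=\sum_{\nu(p'')\le\nu+\lambda}a_{p''}\widehat F_{p''}.
\end{equation}
The left side restricts to $Z\odot\widetilde F_p\in\bB_{u,w}$. So exactly one term $p'$ on the right survives restriction, and $a_{p'}=1$. In case (1), $Z\odot\widetilde F_p$ has highest term $Z\odot p$, of degree $\nu+\lambda$. This forces $p'=Z\odot p$.

For (2), put $\alpha=\wt b_1$. By \eqref{e:angle}, the component of degree $\nu+\lambda$ in \eqref{e:lift} is
\[
\bigl\langle q^{-(\lambda+u\lambda,\alpha)/2}g(b_{u\lambda})g(b_1),\ \nu+\lambda,\ g(b_2)\bigr\rangle.
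\]
If $\nu(p')=\nu+\lambda$, it follows that $p'=(b',\nu+\lambda,b_2)$ and that $a_{p'}$ is the coefficient of $\Gu(b')$ in $q^{-(\lambda,\alpha)}D_{u\lambda,\lambda}\Gu(b_1)$. By \eqref{e:square}, this is the coefficient of $v_{u\lambda}\otimes\Gl_\nu(b_1)$ in $\Gl(b')(v_\lambda\otimes v_\nu)$. The latter vector lies in the crystal lattice, and its residue is in the Cartan component. For $\lambda=\rho$ and $b_1\notin\sB_u(\infty)$, Lemma \ref{l:cartan}(2) gives $a_{p'}\in q\cA_0$. This contradicts $a_{p'}=1$.

Since \eqref{e:angle} is symmetric in the two tensor factors, the same computation applies to $Y_\lambda$.
\end{proof}

\begin{prop}\label{p:C}
Every element of $\bC_{u,w}$ has a highest term, and every $p\in\bP_{u,w}$ is the highest term of exactly one element $C_p\in\bC_{u,w}$.
\end{prop}
\begin{proof}
Suppose that $\widetilde F_p\ne0$ has lowest term $p_0$, and put $d(p)=\hgt(\nu(p)-\nu(p_0))\ge0$. If $p\notin\sP_{u,w}$, Lemma \ref{l:descent}(2) gives $Z$ and $p'$ with $Z\odot\widetilde F_p=\widetilde F_{p'}$ and $d(p')<d(p)$. This can happen only finitely often. So every element of $\bC_{u,w}$ has the form $Z_{\lambda,\lambda'}\odot\widetilde F_p$ with $p\in\sP_{u,w}$ dominant, and its highest term is $Z_{\lambda,\lambda'}\odot p$. By Lemma \ref{l:descent}(1), any two elements can be written in this form with the same $(\lambda,\lambda')$. This proves uniqueness.

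For existence we may assume $p=(b_1,\nu,b_2)\in\sP_{u,w}$. For $\lambda\gg0$ the triple $p+\lambda$ is dominant. By Lemma \ref{l:descent}(1), so are
\[
X_\lambda\odot(p+\lambda)=(b_1',\nu+2\lambda,b_2)\quad\text{and}\quad Y_\lambda\odot(p+\lambda)=(b_1,\nu+2\lambda,b_2').
\]
Hence $p_1=(b_1',\nu+2\lambda,b_2')=Z_{\lambda,\lambda}\odot p$ is dominant. The element $Z_{-\lambda,-\lambda}\odot\widetilde F_{p_1}$ has highest term $p$.
\end{proof}

In particular $Z_{\lambda,\lambda'}\odot C_p=C_{Z_{\lambda,\lambda'}\odot p}$. For $\mu\in P_+$ put
\[
M^+_\mu=\widetilde\Delta_{u\mu,w\mu},\qquad E^+_\mu=M^+_\mu H_\mu^{-1}.
\]
The element $M^+_\mu$ is $\dagger$-invariant with highest term $H_\mu$. So $E_\mu^+$ has biweight $(0,0)$ and highest term $1$.

\begin{prop}\label{p:high}
For $p\in\bP_{u,w}$ and $\mu\gg0$,
\begin{equation}\label{e:high}
E^+_\mu p\in C_p+\sum_{p'<p}q\ZZ[q]C_{p'}.
\end{equation}
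\end{prop}
\begin{proof}
We may assume $p\in\sP_{u,w}$. Put $p_0=p+\mu=(b_1,\nu,b_2)$, with biweight $(\kappa,\xi)$. For $\mu\gg0$, Lemma \ref{l:PW}(2) gives $K_\mu p\simeq\widetilde F_{p_0}$. Since $H_\mu^{-1}\simeq Z_{\mu,\mu}^{-1}K_\mu$, we obtain
\begin{equation}\label{e:reduce}
Z_{\mu,\mu}\odot(E^+_\mu p)\simeq M^+_\mu\widetilde F_{p_0}.
\end{equation}

We estimate the product $\Delta_{u\mu,w\mu}F_{p_0}$ before restriction. For dominant $p'=(b_1',\nu',b_2')$, put $d_{p'}(x)=(\Gu_{\nu'}(b_1'),x\Gl_{\nu'}(b_2'))$. This is a matrix entry for the lower global basis of $V(\nu')$. Let $\sN_{\nu'}$ be the $\cA_0$-span of the $d_{p'}$ of degree $\nu'$, and put $e(\gamma)=|\gamma|^2/2$. If $p'$ has right weight $\xi'$, Proposition \ref{p:crystal}(2) gives
\begin{equation}\label{e:cd}
c_{p'}\in q^{e(\nu')-e(\xi')}(d_{p'}+q\sN_{\nu'}).
\end{equation}
The product $\Delta_{u\mu,w\mu}d_{p'}$ is a matrix entry of $V(\mu)\otimes V(\nu')$ for the tensor product of the lower global bases. By Proposition \ref{p:crystal}(1), it lies in $\sum_{\nu''\le\nu'+\mu}\sN_{\nu''}$. For $p'=p_0$, it is congruent to $d_{p_1}$ modulo $q\sum_{\nu''\le\nu+\mu}\sN_{\nu''}$, where
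\[
p_1=(b_{u\mu}\otimes b_1,\ \nu+\mu,\ b_{w\mu}\otimes b_2).
\]
Here $p_1$ is a dominant element of $\sP_{u,w}$, by Lemma \ref{l:cartan}(1).

For dominant $\nu''\le\nu'+\mu$, we have $e(\nu'+\mu)-e(\nu'')\in\ZZ_{\ge0}$. Apply \eqref{e:cd} in the right weights $\xi$ and $\xi+w\mu$. For dominant $p'\le p_0$ of degree $\nu'$, this gives
\[
\Delta_{u\mu,w\mu}c_{p'}\in q^{r(\nu')}\sL,\qquad\Delta_{u\mu,w\mu}c_{p_0}\in q^{r(\nu)}(c_{p_1}+q\sL),
\]
where $r(\nu')=(\xi,w\mu)-(\nu',\mu)$. These exponents are integers, and $r(\nu')\ge r(\nu)$. By Lemma \ref{l:PW}(1),
\[
q^{-r(\nu)}\Delta_{u\mu,w\mu}F_{p_0}=\sum_{\nu(p')\le\nu+\mu}a_{p'}F_{p'},\qquad a_{p'}\in\delta_{p',p_1}+q\cA_0.
\]
By \eqref{e:square}, the left side takes values in $\cA$ on all $m_{p'}$, and hence on all $G_{p'}$. So $a_{p'}\in\delta_{p',p_1}+q\ZZ[q]$.

Now restrict to $\dU_{u,w}$. The nonzero $\widetilde F_{p'}$ are distinct elements $C_{p''}$ with $\nu(p'')\le\nu+\mu$, and $\widetilde F_{p_1}=C_{p_1}$. The component of degree $\nu+\mu$ in \eqref{e:reduce} is the single basis element $Z_{\mu,\mu}\odot p$. Therefore $p_1=Z_{\mu,\mu}\odot p$, no other $C_{p''}$ of this degree occurs, and $a_{p_1}$ is a power of $q$. Thus $a_{p_1}=1$. Applying $Z_{\mu,\mu}^{-1}\odot{}$ gives \eqref{e:high} up to a power of $q$, and the highest terms show that this power is $1$.
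\end{proof}

\section{Quantum twist maps}

\subsection{Quantum twist maps and quantum unipotent cells}

Put
\[
\vartheta_w=\eta_{w^{-1}}^{-1}\circ\theta_w\circ\eta_w\colon A_w\to A_{w^{-1}}.
\]
By Propositions \ref{p:cell} and \ref{p:KO}, this is an anti-isomorphism with inverse $\vartheta_{w^{-1}}$. It takes $\bB_w$ onto $\bB_{w^{-1}}$, sends weight $\alpha$ to $-w^{-1}\alpha$, and sends $D_\lambda$ to $D_\lambda$. We need a second description of it, which we derive from the Chamber Ansatz; compare the appendix of \cite{Oya}.

\begin{prop}\label{p:relation}
The map $\st$ induces an anti-isomorphism $A_{w^{-1}}\to A_w$ with $\st D^{w^{-1}}_\lambda=D^w_{-w^{-1}\lambda}$. For homogeneous $x\in A_w$,
\[
\vartheta_w\eta_w(x)=D_{\wt x}\odot\st x.
\]
\end{prop}
\begin{proof}
Since $\st\mathbf U^-_{w^{-1}}=\mathbf U^-_w$, the map $\st$ induces an anti-isomorphism $A^\circ_{w^{-1}}\to A^\circ_w$ commuting with $\dagger$. Let $\bm i$ be a reduced word of $w$ and $\bm i'$ its reverse. Then $\Phi_{\bm i}\circ\st=\operatorname{rev}\circ\,\Phi_{\bm i'}$, where $\operatorname{rev}$ is the anti-isomorphism of quantum tori given by $z_k\mapsto z_{\ell+1-k}$. We have $s_{i_\ell}\cdots s_{i_k}h_{i_k}=-w^{-1}w_kh_{i_k}$, so
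\begin{equation}\label{e:rev}
\operatorname{rev}(z^\gamma_{[1,\ell-j]})\simeq z^{-w\gamma}_{[j+1,\ell]}.
\end{equation}
The case $j=0$ and Proposition \ref{p:chamber} give $\st D^{w^{-1}}_\lambda=D^w_{-w^{-1}\lambda}$. Hence $\st$ extends to the localizations.

It remains to show that the automorphism $\psi=\st\circ\vartheta_w\circ\eta_w$ equals the linear map $\tau(x)=D_{-w^{-1}\wt x}\odot x$. Both commute with $\dagger$. We first check that $\tau$ is multiplicative. Let $x,x'$ have weights $-w\lambda,-w\lambda'$, and put $c(\lambda,\alpha)=(\lambda+w\lambda,\alpha)$. Then $\tau(x)\tau(x')=q^{r/2}\tau(xx')$, where
\[
r=c(\lambda,w\lambda'-\lambda')+c(\lambda,-w\lambda')-c(\lambda',-w\lambda)=0.
\]

For $1\le j\le\ell$ put $\varpi=\varpi_{i_j}$ and $x_j=\eta_w^{-1}(D_{w_j\varpi,\varpi})$, of weight $\varpi-w_j\varpi$. Propositions \ref{p:cell}(3) and \ref{p:KO} give
\[
\vartheta_w\eta_w(x_j)\simeq\eta_{w^{-1}}^{-1}\theta_w(D_{-\varpi}D_{w\varpi,w_j\varpi})\simeq D_\varpi\,\eta_{w^{-1}}^{-1}(D_{w^{-1}w_j\varpi,\varpi}).
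\]
The element $w^{-1}w_j$ is the product of the first $\ell-j$ letters of $\bm i'$. By Proposition \ref{p:chamber} and \eqref{e:rev},
\[
\Phi_{\bm i}\psi(x_j)\simeq z^{-\varpi}_{[1,\ell]}z^{w_j\varpi}_{[j+1,\ell]}\simeq z^{w_j\varpi-\varpi}_{[1,\ell]}z^{-w_j\varpi}_{[1,j]}\simeq\Phi_{\bm i}\tau(x_j).
\]
As $x_j$ is $\dagger$-invariant up to a power of $q$, we get $\psi(x_j)=\tau(x_j)$.

Finally, $\Phi_{\bm i}(x_j)$ is $z_j^{-1}$ times a monomial in $z_1,\dots,z_{j-1}$, up to a scalar. So for every $x\in A_w$ there is a product $y$ of the $x_j$ such that $yx$ is a polynomial in the $x_j$. Then $\psi(y)\psi(x)=\tau(y)\tau(x)$ and $\psi(y)=\tau(y)\ne0$. Since $A_w$ is a domain, $\psi(x)=\tau(x)$.
\end{proof}

For $n\in V(\mu)$ of weight $\nu$, we have $D_{v_{w\mu},n}\simeq D_\mu\,\eta_w(D_{n,v_\mu})$. The proposition therefore gives
\begin{equation}\label{e:coeff}
D_{-\nu}\odot\vartheta_w(D_{v_{w\mu},n})=q^r\,\st D_{n,v_\mu}\quad\text{in }A_{w^{-1}},
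\end{equation}
where $r$ depends only on $w$, $\mu$ and $\nu$.

\subsection{Quantum twist maps and quantum minors}

\begin{defn}
The \emph{quantum twist map} $\zeta=\zeta_{u,w}\colon\cT_{u,w}\to\cT_{u^{-1},w^{-1}}$ is the linear map
\[
\zeta\langle a,\nu,b\rangle=\langle D_{-\nu}\odot\vartheta_u(a),\ -\nu,\ D_{-\nu}\odot\vartheta_w(b)\rangle.
\]
\end{defn}

\begin{prop}\label{p:zeta}
The map $\zeta_{u,w}$ is an anti-isomorphism with inverse $\zeta_{u^{-1},w^{-1}}$, and it commutes with $\dagger$. It restricts to an order-reversing bijection $\bP_{u,w}\to\bP_{u^{-1},w^{-1}}$. Moreover
\[
\zeta(K_\lambda)=H_\lambda^{-1},\qquad\zeta(X_\lambda)=Y_\lambda^{-1},\qquad\zeta(Y_\lambda)=X_\lambda^{-1}.
\]
\end{prop}
\begin{proof}
The properties of $\vartheta_u$ and $\vartheta_w$ show that $\zeta$ matches the two bases, commutes with $\dagger$, and has the stated inverse. It sends degree $\nu$ to $-\nu$ and biweight $(\kappa,\xi)$ to $(-u^{-1}\kappa,-w^{-1}\xi)$, so it reverses the order. It sends $K_\lambda,X_\lambda,Y_\lambda$ to $H_{-\lambda},Y_{-\lambda},X_{-\lambda}$.

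The algebra $\cT_{u,w}$ is presented by its degree zero part $A_u\otimes A_w$ and the $K_\lambda$, subject to $K_\lambda K_{\lambda'}=K_{\lambda+\lambda'}$ and $K_\lambda f=q^{-(\lambda,\alpha+\beta)}fK_\lambda$ for $f=\langle a,0,b\rangle$. In $\cT_{u^{-1},w^{-1}}$, the element $H_\lambda$ commutes past $\langle a',\nu,b'\rangle$ with the exponent
\[
(u^{-1}\lambda,\alpha')+(w^{-1}\lambda,\beta')+(\nu,u^{-1}\lambda+w^{-1}\lambda-2\lambda).
\]
For $H_{\lambda'}$ this exponent is $0$, so $H_\lambda H_{\lambda'}=H_{\lambda+\lambda'}$. For $\zeta(f)$ it is $-(\lambda,\alpha+\beta)$. Hence there is an anti-homomorphism which agrees with $\zeta$ in degree zero and sends $K_\lambda$ to $H_{-\lambda}$. It commutes with $\dagger$, and on each element of $\bP_{u,w}$ it agrees with $\zeta$ up to a power of $q$. So it equals $\zeta$.
\end{proof}

\begin{prop}\label{p:minor}
For $\mu\in P_+$ we have $\zeta(M^\pm_\mu)=M^\mp_\mu$ and $\zeta(E^-_\mu)=E^+_\mu$.
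\end{prop}
\begin{proof}
Let $\{n_k\}$ and $\{n^k\}$ be dual bases of the weight space $V(\mu)_\nu$. The component of degree $\nu$ of $\Delta_{u\mu,w\mu}$ is
\[
\sum_k[D_{v_{u\mu},n_k},\ \nu,\ D_{v_{w\mu},n^k}].
\]
For $x,y\in\Uq^-$ we have $\Delta_{-\mu,-\mu}(x1_{-\nu}\varphi(y))=((\st x)v_\mu,1_\nu(\st y)v_\mu)$. So the component of degree $-\nu$ of $\Delta_{-\mu,-\mu}$ is
\[
\sum_k[\st D_{n_k,v_\mu},\ -\nu,\ \st D_{n^k,v_\mu}].
\]
By \eqref{e:coeff}, $\zeta(M^+_\mu)$ and $M^-_\mu$ agree in each degree up to a power of $q$. Their components are $\dagger$-invariant, so they are equal. The same statement for $(u^{-1},w^{-1})$ gives $\zeta(M_\mu^-)=M_\mu^+$. Finally, $\zeta(K_\mu M^-_\mu)=M^+_\mu H_\mu^{-1}$.
\end{proof}

\subsection{Quantum twist maps and dual canonical bases}

\begin{thm}\label{t:main}
Let $\mathfrak g$ be any symmetrizable Kac--Moody algebra and let $u,w\in W$. The quantum twist map restricts to an algebra anti-isomorphism $\cO_{u,w}\to\cO_{u^{-1},w^{-1}}$, which takes $\bB_{u,w}$ onto $\bB_{u^{-1},w^{-1}}$. More precisely, $\bC_{u,w}=\bB_{u,w}$, and for all $p\in\bP_{u,w}$,
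\[
\zeta(B_p)=C_{\zeta(p)},\qquad\zeta(C_p)=B_{\zeta(p)}.
\]
\end{thm}
\begin{proof}
By Proposition \ref{p:zeta}, $\zeta(B_p)$ is $\dagger$-invariant with highest term $\zeta(p)$. Let $\mu\gg0$. Applying $\zeta$ to \eqref{e:low} and using Proposition \ref{p:minor}, we get
\[
E^+_\mu\zeta(p)\in\zeta(B_p)+\sum_{\zeta(p')<\zeta(p)}q\ZZ[q]\,\zeta(B_{p'}).
\]
By Proposition \ref{p:high} for $(u^{-1},w^{-1})$, the same element lies in $C_{\zeta(p)}+\sum_{p''<\zeta(p)}q\ZZ[q]C_{p''}$. Lemma \ref{l:unique} for highest terms yields $\zeta(B_p)=C_{\zeta(p)}$.

Thus $\zeta_{u,w}(\bB_{u,w})=\bC_{u^{-1},w^{-1}}\subset\bB_{u^{-1},w^{-1}}$. Likewise the inverse map takes $\bB_{u^{-1},w^{-1}}$ onto $\bC_{u,w}\subset\bB_{u,w}$. Both inclusions are therefore equalities, and the remaining assertions follow.
\end{proof}

Write $[f:p]$ for the coefficient of $p\in\bP_{u,w}$ in $f\in\cT_{u,w}$. The theorem and Proposition \ref{p:C} give the following counterpart of \cite[Corollary 3.9]{KO1}.

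\begin{cor}\label{c:two}
Every element of $\bB_{u,w}$ has both a lowest and a highest term, and each of these gives a bijection $\bB_{u,w}\to\bP_{u,w}$. The two unitriangular transition matrices are related by
\[
[B_p:p']=[C_{\zeta(p)}:\zeta(p')].
\]
Moreover, $\cO_{u,w}$ is the localization of the image of $A_q(\mathfrak g)$, and $\bB_{u,w}$ is the localization of the nonzero part of the image of Kashiwara's upper global basis.
\end{cor}

Define injective anti-homomorphisms $j_1\colon\Uq^-(u)\to\cT_{u,w}$ and $j_2\colon\Uq^-(w)\to\cT_{u,w}$ by
\[
j_1(x)=\langle\eta_u^{-1}(\st x),0,1\rangle,\qquad j_2(x)=\langle1,0,\eta_w^{-1}(\st x)\rangle.
\]

\begin{cor}\label{c:KO}
The maps $j_1$ and $j_2$ send each basis element $g(b)$ of their source into $\bB_{u,w}$. They satisfy $\zeta\circ j_1=j_1\circ\Theta_{u^{-1}}$ and $\zeta\circ j_2=j_2\circ\Theta_{w^{-1}}$.
\end{cor}
\begin{proof}
The two identities follow from the definition of $\vartheta$. Let $g(b)\in\Uq^-(u)$. By Proposition \ref{p:cell}(2), $\st g(b)\simeq D_{v_{u\lambda},\Gu_\lambda(b')}$ for some $\lambda$ and $b'$. Proposition \ref{p:cell}(3) then gives $j_1(g(b))=X_{-\lambda}\odot p$, where $p=\langle g(b'),\lambda,1\rangle$ is a dominant triple. No triple is smaller than $p$, so $p=\widetilde F_p\in\bB_{u,w}$. The proof for $j_2$ is the same.
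\end{proof}

Thus, for every pair $(u,w)$, Theorem \ref{t:main} contains two copies of the basis bijection of \cite{KO1}. For $w=e$ the order on $\bP_{u,e}$ is trivial, so $\bB_{u,e}=\bP_{u,e}$, and the theorem is the localized form of that bijection.

\begin{cor}\label{c:aut}
The anti-involution $\st$ of $\dU$ induces an anti-isomorphism $\iota\colon\cO_{u,w}\to\cO_{u^{-1},w^{-1}}$ which matches the dual canonical bases. Consequently $\iota\circ\zeta$ is an algebra automorphism of $\cO_{u,w}$ which permutes $\bB_{u,w}$.
\end{cor}
\begin{proof}
The commutation relations between the $e_i$ and the $f_j$ give $\st\dU_{u^{-1},w^{-1}}=\dU_{u,w}$. For $f\in\cO^\circ_{u,w}$ put $\iota(f)(x)=\overline{f^\dagger(\overline{\st x})}$. The map $x\mapsto\overline{\st x}$ commutes with $\Delta$, so $\iota$ is linear and reverses products. By Proposition \ref{p:dotU}(3), it matches the bases of $\cO^\circ_{u,w}$ and $\cO^\circ_{u^{-1},w^{-1}}$.

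Let $x\in\mathbf U^-_{u^{-1}}$, $y\in\mathbf U^-_{w^{-1}}$ and $\lambda\in P_+$. Then
\[
\Delta_{u\lambda,\lambda}\bigl(\st(x1_\nu\varphi(y))\bigr)=\bigl(v_{u\lambda},\,y^\vee1_{-\nu}(\st x)v_\lambda\bigr).
\]
All weights of $\mathbf U_u^-v_\lambda$ are $\ge u\lambda$, so only the constant term of $y$ contributes. By Proposition \ref{p:relation},
\[
\iota(X_\lambda)=\langle\st D^u_\lambda,-u\lambda,1\rangle=X_{-u\lambda}.
\]
In the same way $\iota(Y_\lambda)=Y_{-w\lambda}$. Hence $\iota$ extends to the localizations, is invertible, and matches their bases.
\end{proof}

For $w=e$, Proposition \ref{p:relation} shows that $\iota\circ\zeta$ acts on the factor $A_u$ as $\eta_u^{-1}$, up to factors $D_\lambda$.

\section{Finite type case}\label{s:finite}

Let $G$ be a simply connected complex semisimple group with Lie algebra $\mathfrak g$, and put $v=w^{-1}$. The matrix coefficients of integrable modules form $\cO_q(G)$. Up to the choice of coproduct, $\cO_{u,w}$ is the quantized coordinate ring of $G^{u,v}=B_+uB_+\cap B_-vB_-$ defined in \cite[Section 9]{BZ}.

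\begin{rem}
We explain why $\zeta$ quantizes the twist of \cite{FZ}. In the notation of that paper, the twist is
\[
x\mapsto x'=\Bigl([\bar u^{-1}x]_-^{-1}\,\bar u^{-1}x\,\overline{v^{-1}}\,[x\overline{v^{-1}}]_+^{-1}\Bigr)^{\theta},
\]
where $\theta$ is the automorphism of $G$ corresponding to $\vee$. A generic $x$ is a product $x_-x_+$ with $x_-\in G^{u,e}$ and $x_+\in G^{e,v}$. At $q=1$, the inclusion $\cO_{u,w}\subset\cT_{u,w}$ is the pullback along this factorization. We have $[\bar u^{-1}x]_-=[\bar u^{-1}x_-]_-$ and $[x\overline{v^{-1}}]_+=[x_+\overline{v^{-1}}]_+$. Hence $x'=x_-'x_+'$, where each factor is twisted in its own cell.

For the first factor, $(x_-')^\theta=[\bar u^{-1}x_-]_-^{-1}\bar u^{-1}x_-$. Therefore
\[
(v_\mu,(x_-')^\theta n)=(v_{u\mu},x_-n)\qquad(n\in V(\mu)).
\]
These identities determine $x_-'$, and they are the specialization of \eqref{e:coeff} at $q=1$. The second factor is treated by transposition. Thus $\zeta_{u^{-1},w^{-1}}$ specializes to the pullback along $x\mapsto x'$.
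\end{rem}

\begin{rem}
For $G=SL_2$ and $u=w=s_1$, the matrix entries are $a=K_\varpi$, $b=Y_\varpi$, $c=X_\varpi$ and $d=M^\pm_\varpi=K_{-\varpi}+H_\varpi$. The basis $\bB_{u,w}$ consists of the normalized monomials $b^jc^ka^i$ and $b^jc^kd^i$, with $i\ge0$ and $j,k\in\ZZ$. The twist is
\[
a\mapsto(bc)^{-1}\odot a,\qquad b\mapsto c^{-1},\qquad c\mapsto b^{-1},\qquad d\mapsto d.
\]
It exchanges the lowest term $K_{-\varpi}$ of $d$ with its highest term $H_\varpi$.
\end{rem}

\end{document}
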